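\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\tT}{\tilde{\mathcal{T}}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\tF}{\tilde{\mathcal{F}}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\tM}{\tilde M}
\newcommand{\tom}{\tilde\omega}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\sF}{\mathbf{s}_F}

\title[A direct normalisation of a Fefferman-type construction]{A direct normalisation of the projective-to-conformal Fefferman-type construction}
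\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammerl and Sagerschnig proved that the conformal Fefferman space of a projective manifold carries a pure spin tractor which is parallel for the normal conformal connection, and hence a pure twistor spinor. We give a short proof of this theorem. We add one explicit curvature term to the pull-back of the projective tractor connection. The first Bianchi identity and the trace-freeness of the projective Weyl tensor show that the sum is normal, and the added term visibly annihilates the spin tractor.
\end{abstract}

\maketitle

\section{Introduction}

Fefferman's conformal structure on a circle bundle over a CR-manifold \cite{fefferman} is the model for a general method of passing from one parabolic geometry to another, see \cite{cap-constructions}. The method equips the new geometry with a Cartan connection of reduced holonomy. For integrable CR-structures this connection is normal \cite{cap-gover-cr}, so its parallel tractors are objects of conformal geometry. When it is not normal, one has to find out which of them remain parallel after normalisation.

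Hammerl and Sagerschnig \cite{hs} studied this question for the inclusion $\SL(n+1)\hookrightarrow\Spin(n+1,n+1)$, motivated by work of Dunajski--Tod \cite{dunajski-tod} and Nurowski--Sparling \cite{nurowski-sparling}. Here an oriented projective $n$-manifold gives rise to a conformal spin structure of signature $(n,n)$ with a distinguished pure spin tractor $\sF$. Their main result, \cite[Theorem 4.11]{hs}, is that $\sF$ is parallel for the normal connection and therefore projects to a pure twistor spinor.

In this paper we reprove that result for all $n\geq2$, Theorem \ref{thm-main}. The correction which normalises the induced connection is written down in \eqref{Psi}. Checking it takes one cyclic sum and one trace, Proposition \ref{prop-normal}, and the correction never has to be differentiated. Only standard facts about projective and conformal tractors are quoted. No result of \cite{hs} or of its sequels enters the proof.

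There are two earlier approaches. The proof in \cite{hs} locates the Kostant codifferential of the induced curvature in a submodule, constructs reduced Weyl structures, and inverts the Kostant Laplacian on irreducible components. A second normalisation step is then controlled by the prolongation of the twistor equation. This approach was developed further by Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'{\i}k \cite{hsstz-fefferman}, whose study of the normalisation process also leads to an explicit formula for the correction.

The other approach uses Patterson--Walker metrics \cite{patterson-walker}. A computation of their Christoffel symbols exhibits a parallel pure spinor, see \cite[Section 2]{hsstz-walker} and, for a recent account, \cite{taghavi}. To obtain the theorem in this way one must also identify the Fefferman-type structure with the Patterson--Walker one, prolong the spinor to a tractor, and match this tractor with $\sF$. In place of the prolongation one can use the ambient description of tractors \cite{cap-gover-ambient}, since the ambient metric is the Patterson--Walker metric of the Thomas cone \cite{hsstz-ambient}.

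Our formula \eqref{Psi} is the tractor analogue of the curvature term in those Christoffel symbols, and the existence of a closed formula is known from \cite{hsstz-fefferman}. The contribution of this paper is the direct verification, which replaces the steps listed for either approach.

\section{Background on projective and conformal tractors}

General references for this section are \cite{beg,cap-slovak}. We will use the first Bianchi identity twice, in the following form. If $\nabla$ is a connection with curvature $\Omega$ on a vector bundle and $s$ is a section, then
\begin{equation}\label{bianchi}
\Omega s=0\quad\Longrightarrow\quad
\Omega(\xi,\zeta)\nabla_\mu s+\Omega(\zeta,\mu)\nabla_\xi s+\Omega(\mu,\xi)\nabla_\zeta s=0 .
\end{equation}
Indeed, the cyclic sum is the $3$-form $(d^\nabla)^2\nabla s=d^\nabla(\Omega s)$.

\subsection{Projective structures}\label{sec-proj}
Let $n\geq 2$, $E=\rr^{n+1}$ and $G=\SL(E)$, and let $P\subset G$ be the stabiliser of a ray $\rr_+v_+\subset E$. An oriented projective $n$-manifold $M$ has a normal Cartan geometry $(\cG,\omega)$ of type $(G,P)$. Write $\nabla$ for the connection on the standard tractor bundle $\cT=\cG\times_PE$, and choose a section $X$ of the ray bundle $\cG\times_P\rr_+v_+$.

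The map $\xi\mapsto\nabla_\xi X$ induces an isomorphism $TM\cong\cT/\rr X$. We may therefore regard the curvature $\Omega$ of $\nabla$ as the section $R$ of $\Lambda^2\cT^*\otimes\End\cT$ given by
\[
R(\nabla_\xi X,\nabla_\zeta X)=\Omega(\xi,\zeta),\qquad R(X,\cdot\,)=0 .
\]
The normal tractor curvature annihilates $X$, and on $\cT/\rr X$ it induces the projective Weyl tensor, which is trace-free. Thus for $u,v,w\in\cT$
\begin{gather}
R(u,v)X=0,\qquad \tr\bigl(u\mapsto R(u,v)w\bigr)=0,\label{Rnormal}\\
R(u,v)w+R(v,w)u+R(w,u)v=0.\label{Rbianchi}
\end{gather}
Here \eqref{Rbianchi} is \eqref{bianchi} for arguments in the image of $\nabla X$, and all its terms vanish if one argument is $X$.

\subsection{Conformal spin structures}\label{sec-conf}
Let $\tilde G=\Spin(n+1,n+1)$ be the connected spin group, and let $\tilde P$ be the stabiliser of a null ray $\rr_+\tilde v_+\subset\rr^{n+1,n+1}$. Consider a Cartan geometry $(\tG\to\tM,\tom)$ of type $(\tilde G,\tilde P)$, not necessarily normal. It has a standard tractor bundle $\tT$ with metric $h$ and connection $\nabla$, and an underlying conformal spin structure $\mathcal C$. For a section $Z$ of the ray bundle $\tG\times_{\tilde P}\rr_+\tilde v_+$, the map $\xi\mapsto\nabla_\xi Z$ induces an isomorphism $T\tM\cong Z^\perp/\rr Z$, and
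\begin{equation}\label{metric}
g(\xi,\zeta)=h(\nabla_\xi Z,\nabla_\zeta Z)
\end{equation}
is a metric in $\mathcal C$.

\subsubsection{Normality}\label{sec-normality}
Let $\Psi\in\Omega^1(\tM,\mathfrak{so}(\tT))$ satisfy $\Psi Z=0$. As a form on $\tG$ it has values in $\tilde{\mathfrak p}$, so $\tom+\Psi$ is a Cartan connection inducing the same conformal spin structure. Its tractor connection is $\nabla'=\nabla+\Psi$. Denote the curvature of $\nabla'$ by $\Omega'$. The usual criterion, \cite[Section 2.2]{cap-gover-ambient}, says that $\tom+\Psi$ is normal provided that $\Omega'Z=0$ and that the tensor
\begin{equation}\label{W}
W(\xi,\zeta,\mu,\nu)=h\bigl(\Omega'(\xi,\zeta)\nabla_\mu Z,\nabla_\nu Z\bigr)
\end{equation}
has zero Ricci contraction, that is, zero $g$-trace over $\xi$ and $\nu$.

A normal Cartan connection which agrees with $\tom$ modulo $\tilde{\mathfrak p}$ is unique up to the gauge transformations $\exp\Upsilon$, where $\Upsilon$ is a section of $\tG\times_{\tilde P}\tilde{\mathfrak p}_+\cong T^*\tM$, see \cite[Sections 1.6 and 3.1]{cap-slovak}. Such a transformation changes the derivative of $Z$ by $\Upsilon\otimes Z$, up to sign. Hence the condition
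\begin{equation}\label{gauge}
\nabla^{\nor}Z=\nabla Z,
\end{equation}
which does not depend on the choice of $Z$, singles out one normal connection $\tom^{\nor}$. This is the normal connection of \cite{hs}, since both corrections made there annihilate $\tilde v_+$.

\subsubsection{Spin tractors}
The half-spin representations of $\tilde G$ define the spin tractor bundles $\tS_\pm$. In the splitting given by $\tom^{\nor}$ and the metric \eqref{metric}, a section of $\tS_-$ is a pair $s=(\tau,\chi)$ with $\tau\in\Gamma(S_+[-\frac12])$ and $\chi\in\Gamma(S_-[\frac12])$. The weighted spinor $\chi$ is independent of the splitting and is called the projection of $s$. Let $D$ be the Levi-Civita connection and $\mathsf P$ the Schouten tensor of $g$. The standard formulas for Clifford multiplication and for the normal connection, see e.g.\ \cite[Section 2.5]{hsstz-fefferman}, give
\begin{gather}
Z\cdot s=(\sqrt2\,\chi,\,0),\qquad (\nabla_\xi Z)\cdot s=(-\xi\cdot\tau,\ \xi\cdot\chi),\label{clifford}\\
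\nabla^{\nor}_\xi s=\bigl(D_\xi\tau+\tfrac1{\sqrt2}\mathsf P(\xi)\cdot\chi,\ D_\xi\chi+\tfrac1{\sqrt2}\,\xi\cdot\tau\bigr).\label{spinconn}
\end{gather}
A spinor field $\chi$ is a \emph{twistor spinor} if the second entry of \eqref{spinconn} vanishes identically for some $\tau$. A non-zero spinor is \emph{pure} if its kernel under Clifford multiplication, which is always isotropic, is maximally isotropic.

\section{The Fefferman-type construction}

\subsection{The construction}
We recall the definitions from \cite{hs}. Put $F=E^*$ and realise $\rr^{n+1,n+1}$ as $E\oplus F$, with
\[
h(u+\alpha,v+\beta)=\alpha(v)+\beta(u).
\]
Then $G$ embeds in $\tilde G$ as the joint stabiliser of two pure spinors $s_E$ and $s_F$ with kernels $E$ and $F$. We label the half-spin representations so that $s_F$ is negative. Take $\tilde v_+=v_++\alpha_+$, where $0\neq\alpha_+\in F$ and $\alpha_+(v_+)=0$. The group $Q=G\cap\tilde P$ lies in $P$. The $G$-orbit of $\tilde v_+$ is open in the null cone, so $\mathfrak g/\mathfrak q\cong\tilde{\mathfrak g}/\tilde{\mathfrak p}$.

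The \emph{Fefferman space} of $M$ is the $2n$-manifold $\tM=\cG/Q$, with its projection $\pi:\tM\to M$. The form $\omega$ extends equivariantly to a Cartan connection $\tom$ on $\tG=\cG\times_Q\tilde P$, and this defines a conformal spin structure $\mathcal C$ on $\tM$.

\subsection{Induced tractors}
By construction
\[
\tT=\cG\times_Q(E\oplus F)=\tE\oplus\tF,\qquad \tE=\pi^*\cT,\quad\tF=\pi^*\cT^*,
\]
and the tractor connection $\nabla$ of $\tom$ is the pull-back of the projective tractor connection and its dual. Since $s_F$ is $G$-invariant, it defines a section $\sF$ of $\tS_-$ with kernel $\tF$ and with $\nabla\sF=0$.

We pull $X$ and $R$ back to $\tM$ without changing notation. As $Q$ rescales $v_+$ and $\tilde v_+$ by the same factor, the null ray bundle has a unique section of the form
\[
Z=X+\eta,\qquad \eta\in\Gamma(\tF).
\]
We work with this $Z$ and its metric $g$. For $\xi\in T\tM$ we write $\bar\xi=\nabla_\xi X$ for the $\tE$-component of $\nabla_\xi Z$. The curvature of $\nabla$ on $\tT$ is then
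\begin{equation}\label{indcurv}
\Omega(\xi,\zeta)(u+\alpha)=R(\bar\xi,\bar\zeta)u-\alpha\circ R(\bar\xi,\bar\zeta),\qquad u\in\tE,\ \alpha\in\tF.
\end{equation}
Let $V=\ker T\pi$ be the vertical bundle, which has rank $n$. Since $X$ is a pull-back,
\begin{equation}\label{vertical}
\nabla_\nu Z\in\tF\qquad\text{for all }\nu\in V.
\end{equation}
In particular $V$ is maximally isotropic for $g$.

\section{The normal connection and the twistor spinor}

\subsection{The normalisation}
For $\xi\in T\tM$ define an endomorphism $\Psi_\xi$ of $\tT$ by
\begin{equation}\label{Psi}
\Psi_\xi(u+\alpha)=\eta\bigl(R(\,\cdot\,,u)\bar\xi\,\bigr)\ \in\ \tE^*=\tF .
\end{equation}
It vanishes on $\tF$, has values in $\tF$, and is skew for $h$ because $R$ is a $2$-form. So $\Psi$ is a $1$-form with values in $\Lambda^2\tF\subset\Lambda^2\tT=\mathfrak{so}(\tT)$. Moreover $\Psi Z=0$, because $R(\,\cdot\,,X)=0$.

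\begin{prop}\label{prop-normal}
The normal conformal Cartan connection of the Fefferman space is $\tom^{\nor}=\tom+\Psi$.
\end{prop}

\begin{proof}
The connection $\nabla'=\nabla+\Psi$ satisfies $\nabla'Z=\nabla Z$, as required in \eqref{gauge}. We check the two conditions for normality from \ref{sec-normality}.

\emph{Torsion.} From $\nabla'Z=\nabla Z$ and the definition of curvature we get
\[
\Omega'(\xi,\zeta)Z=\Omega(\xi,\zeta)Z+\Psi_\xi\nabla_\zeta Z-\Psi_\zeta\nabla_\xi Z .
\]
By \eqref{indcurv}, \eqref{Rnormal} and \eqref{Psi} this lies in $\tF$, and its value on $v\in\tE$ is
\[
-\eta\bigl(R(\bar\xi,\bar\zeta)v+R(\bar\zeta,v)\bar\xi+R(v,\bar\xi)\bar\zeta\,\bigr).
\]
This is zero by \eqref{Rbianchi}. Hence $\Omega'Z=0$.

\emph{Ricci contraction.} The tensor $W$ of \eqref{W} is skew in its first two and in its last two arguments. It satisfies the first Bianchi identity, by \eqref{bianchi} applied to $\nabla'$ and $Z$. Like any algebraic curvature tensor, it is therefore symmetric under exchange of the two pairs.

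At a point of $\tM$ choose a basis $\nu_1,\dots,\nu_n$ of $V$ and a basis $\xi_1,\dots,\xi_n$ of an isotropic complement, with $g(\nu_i,\xi_j)=\delta_{ij}$. By the symmetries of $W$, its Ricci contraction is
\[
\sum_i\bigl(W(\xi_i,\zeta,\mu,\nu_i)+W(\xi_i,\mu,\zeta,\nu_i)\bigr).
\]
So it suffices to show that $\sum_iW(\xi_i,\zeta,\mu,\nu_i)=0$ for all $\zeta$ and $\mu$.

Put $\alpha_i=\nabla_{\nu_i}Z$, which lies in $\tF$ by \eqref{vertical}. We have
\[
\alpha_i(X)=h(\nabla_{\nu_i}Z,Z)=0,\qquad \alpha_i(\bar\xi_j)=g(\nu_i,\xi_j)=\delta_{ij}.
\]
Thus $X,\bar\xi_1,\dots,\bar\xi_n$ is a basis of $\tE$, and the $\alpha_i$ are the last $n$ members of the dual basis. The connections $\nabla'$ and $\nabla$ agree on the parallel subbundle $\tF$, and so do their curvatures. Using the skew-symmetry of $\Omega'(\xi_i,\zeta)$, then \eqref{indcurv}, and then $R(X,\cdot\,)=0$, we obtain
\begin{align*}
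\sum_iW(\xi_i,\zeta,\mu,\nu_i)
&=-\sum_ih\bigl(\nabla_\mu Z,\Omega(\xi_i,\zeta)\alpha_i\bigr)\\
&=\sum_i\alpha_i\bigl(R(\bar\xi_i,\bar\zeta)\bar\mu\bigr)
=\tr\bigl(u\mapsto R(u,\bar\zeta)\bar\mu\bigr).
\end{align*}
This trace vanishes by \eqref{Rnormal}.
\end{proof}

\begin{rema}
Along a fibre of $\pi$ the covectors $\eta$ span the annihilator of $X$. So $\Psi=0$ exactly when all $R(u,v)w$ lie in $\rr X$, that is, when the projective Weyl tensor vanishes. This recovers \cite[Propositions 4.2 and 4.8]{hs}: the connection $\tom$ is always normal for $n=2$, and for $n\geq3$ it is normal precisely when $M$ is projectively flat.
\end{rema}

\subsection{The parallel spin tractor and its projection}

\begin{thm}[Hammerl--Sagerschnig]\label{thm-main}
Let $(\tM,\mathcal C)$ be the Fefferman space of an oriented projective manifold of dimension $n\geq2$. Then the spin tractor $\sF\in\Gamma(\tS_-)$ satisfies
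\[
\nabla^{\nor}\sF=0 .
\]
Its projection $\chi\in\Gamma(S_-[\frac12])$ is a canonical, nowhere vanishing, pure twistor spinor with kernel $V$.
\end{thm}

\begin{proof}
An element $\alpha\wedge\beta$ of $\Lambda^2\tF$ acts on spin tractors as a multiple of the Clifford product $\alpha\cdot\beta$. It therefore annihilates $\sF$, whose kernel is $\tF$. By Proposition \ref{prop-normal},
\[
\nabla^{\nor}_\xi\sF=\nabla_\xi\sF+\Psi_\xi\cdot\sF=0 .
\]
Write $\sF=(\tau,\chi)$. By \eqref{spinconn}, $\chi$ is a twistor spinor, and like $\sF$ it does not depend on the choice of $X$. Since $Z$ is nowhere in $\tF$, the product $Z\cdot\sF$ is nowhere zero, and by \eqref{clifford} so is $\chi$. For $\nu\in V$, \eqref{vertical} and \eqref{clifford} give
\begin{equation}\label{kernel}
0=(\nabla_\nu Z)\cdot\sF=(-\nu\cdot\tau,\ \nu\cdot\chi).
\end{equation}
As $V$ is maximally isotropic, $\chi$ is pure with kernel $V$.
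\end{proof}

\begin{rema}
The spinors annihilated by a maximally isotropic subspace form a line \cite{chevalley}. Since $\tau$ and $\chi$ have opposite chirality, \eqref{kernel} forces $\tau=0$. By \eqref{spinconn}, $\chi$ is then parallel for the Levi-Civita connection of $g$, in agreement with \cite{hsstz-walker}.
\end{rema}

The stabiliser of a pure spinor is known from \cite{chevalley}, so we also obtain the holonomy reduction of \cite{hs}.

\begin{cor}
The conformal holonomy of the Fefferman space fixes $s_F$. Thus, up to conjugation in $\Spin(n+1,n+1)$,
\[
\Hol(\mathcal C)\subset\SL(n+1)\ltimes\Lambda^2(\rr^{n+1})^*.
\]
\end{cor}

\end{document}
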